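\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Ag}{\mathrm{N}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Dev}{\mathsf{Dev}}
\newcommand{\sink}{\mathsf{sink}}
\newcommand{\GF}{\mathbf{GF}\,}
\newcommand{\LTL}{\ensuremath{\mathsf{LTL}}}
\newcommand{\GR}{\ensuremath{\mathsf{GR(1)}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
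\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\SigTwo}{\ensuremath{\Sigma^{\mathsf{P}}_2}}
\newcommand{\weak}{{\normalfont\textsc{Weak Implementation}}}
\newcommand{\strong}{{\normalfont\textsc{Strong Implementation}}}
\newcommand{\enash}{{\normalfont\textsc{E-Nash}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[Equilibrium Design: A Short Proof]{Equilibrium Design with Temporal Logic
Constraints: A Short Proof of the Complexity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \emph{equilibrium design}, a principal with a limited budget adds rewards to
a concurrent mean-payoff game so that some, or every, Nash equilibrium satisfies
a temporal specification. Gutierrez, Najib, Perelli and Wooldridge classified
these two problems as \PSPACE-complete for \LTL, and as \NP-complete and
\SigTwo-complete, respectively, for \GR. We give a short proof of all four
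results. The upper bounds follow from two elementary facts: the punishments in an
equilibrium can be made memoryless by taking a minimum, and the loop of its
outcome can be shortened to exponential length by Cramer's rule. The proof needs
neither the theory of zero-sum mean-payoff games nor a quantitative temporal
logic. Both \GR\ lower bounds come from a single turn-based game.
\end{abstract}

\maketitle

\section{Introduction}

A concurrent system whose components pursue their own interests can be modelled
as a game on a graph, and its plausible behaviours as the outcomes of Nash
equilibria~\cite{FKL10,UW11,GNPW23}. Some of these outcomes may violate the
specification of the system. An outside principal can then try to change the set
of equilibria by paying the players.

\begin{example}\label{ex:job}
Two operators pass a job back and forth, and whoever holds it may instead close
it for good. Nobody earns anything, so closing the job and passing it forever are
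both equilibrium outcomes. Suppose that the principal wants the job closed, and
pays one operator a unit for each step spent in the closed state. That operator
now prefers closing to passing forever, so every equilibrium closes the job.
\end{example}

Gutierrez, Najib, Perelli and Wooldridge~\cite{GNPW19,GNPW24} formalised this
problem for concurrent games with mean-payoff goals. The principal has a budget
to distribute over pairs of a player and a state. \weak\ asks whether it can make
\emph{some} equilibrium satisfy a given formula. \strong\ asks whether it can
ensure that equilibria exist and that \emph{all} of them satisfy the formula.
Their main result is the following classification.

\begin{theorem}[{\cite[Sections 4 and 5]{GNPW24}}]\label{thm:main}
For \LTL\ specifications, \weak\ and \strong\ are \PSPACE-complete. For \GR\
specifications, \weak\ is \NP-complete and \strong\ is \SigTwo-complete.
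\end{theorem}

We give a new proof of Theorem~\ref{thm:main}, in the same model and using no
result of~\cite{GNPW19,GNPW24}. It has three steps.
\begin{enumerate}
\item We read memoryless punishments directly off an equilibrium, by choosing at
each state the memory contents that are worst for the deviator
(Theorem~\ref{thm:char}).
\item We bound the length of the loop of an outcome by a quantity that is
polynomial in the size of the graph and exponential only in the number of players
(Lemma~\ref{lem:short}). This one bound serves both logics. For \LTL\ the loop is
guessed edge by edge, and for \GR\ its edge counts are guessed in binary.
\item We turn a CNF formula into a game in which a reward at a sink switches a
literal off (Lemma~\ref{lem:game}). One copy of Example~\ref{ex:job} per variable
forces the principal to spend its budget on a truth assignment.
\end{enumerate}
Table~\ref{tab:results} shows where each result is proved. The further results
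of~\cite{GNPW24}, on optimal budgets, uniqueness and social welfare, are not
treated here.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
 & \LTL & \GR\\
\midrule
\weak & \PSPACE-c (Thm.~\ref{thm:weak-ltl}) & \NP-c (Thm.~\ref{thm:weak-gr})\\
\strong & \PSPACE-c (Cor.~\ref{cor:strong-ltl}) & \SigTwo-c (Thm.~\ref{thm:strong-gr})\\
\bottomrule
\end{tabular}
\medskip
\caption{The four parts of Theorem~\ref{thm:main}.}\label{tab:results}
\end{table}

\head{Structure of the paper.}
\begin{itemize}
\item Section~\ref{sec:prelims} fixes the model and states the standard facts we use.
\item Section~\ref{sec:design} defines reward schemes and the underlying verification problem.
\item Sections~\ref{sec:weak} and~\ref{sec:strong} prove the weak and the strong
half of Theorem~\ref{thm:main}.
\item Section~\ref{sec:conc} compares the proof with earlier work and credits the ideas it borrows.
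\end{itemize}

\section{Preliminaries}\label{sec:prelims}

\head{Complexity Classes.}
We use that \PSPACE\ equals nondeterministic polynomial space and is closed under
complement, that CNF satisfiability is \NP-complete, and that $\SigTwo=\NP^{\NP}$
\cite{Pap94}. The following problem is \SigTwo-complete~\cite{Sto76}: given a CNF
formula $\chi(\mathbf{x},\mathbf{y})$, is there an assignment $\alpha$ to
$\mathbf{x}$ such that $\chi(\alpha,\mathbf{y})$ is unsatisfiable?

\head{Graphs.}
Graphs are directed and may have loops and parallel edges. Closed walks are
nonempty. A \emph{path} is an infinite walk from the initial vertex. A
\emph{lasso} is a path that eventually repeats one closed walk, its \emph{loop}.
We use three classical facts.
\begin{itemize}
\item A connected graph with at least one edge, in which each vertex has equal
in-degree and out-degree, has a closed walk using each edge exactly once (Euler).
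\item The incidence matrix of a graph is totally unimodular, that is, all its
minors are $0$ or $\pm1$. It remains so when unit rows are
added~\cite[Chapter~19]{Sch86}.
\item The largest mean weight of a cycle is computable in polynomial time~\cite{Kar78}.
\end{itemize}

\head{Linear Temporal Logic.}
\LTL\ has its usual syntax and semantics~\cite{Pnu77}, and $\GF\psi$ says that
$\psi$ holds infinitely often. For each formula $\varphi$ there is a
nondeterministic B\"uchi automaton $\mathcal{B}_\varphi$ accepting exactly its
models. The states of $\mathcal{B}_\varphi$ are strings of polynomial length, and
its initial states, accepting states and transitions can be recognised in
polynomial time~\cite{VW94}. It is \PSPACE-complete to decide whether a finite
labelled graph without dead ends has a path satisfying $\varphi$, and if it has
one then it has such a lasso~\cite{SC85}.

\head{General Reactivity of rank 1.}
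A \GR\ formula~\cite{BJPPS12} has the form
$\bigwedge_{l}\GF\psi_l\to\bigwedge_{k}\GF\theta_k$, where the $\psi_l$ and
$\theta_k$ are propositional. We abbreviate $\GF\top\to\GF\theta$ to $\GF\theta$.
The truth of a \GR\ formula on a lasso depends only on the set of vertices of the
loop, and can be computed from that set in polynomial time.

\head{Arenas.}
An arena $\langle\Ag,\Ac,\St,s_0,\tr,\lambda\rangle$ has finite sets of players,
actions and states, an initial state $s_0$, and a labelling $\lambda$ of states by
sets of atomic propositions. At state $s$, player $i$ has a nonempty set
$\Ac_i(s)\subseteq\Ac$ of available actions. A \emph{move} is a pair $(s,\vec a)$
with $a_i\in\Ac_i(s)$ for all $i$. We regard it as an edge from $s$ to the state
$\tr(s,\vec a)$, so that the arena is a graph. An input arena is given by listing
its moves with their targets. We write $\vec a_{-i}$ for the actions of the
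players other than $i$. An arena is \emph{turn-based} if at each state at most one
player, the \emph{owner}, has more than one action.

As in~\cite{GNPW24}, a \emph{strategy} is a deterministic finite-state machine, of
any size, which reads the action profiles played so far and outputs an available
action. Such a machine can keep track of the current state. A profile $\vec\sigma$
of strategies generates a unique path, its \emph{outcome}. This path is a lasso,
since the arena and all the machines are finite.

\head{Mean-Payoff.}
A \emph{game} $\G$ is an arena with weight functions $w_i\colon\St\to\mathbb{Z}$,
written in binary. The payoff of player $i$ on a path $\pi$ with states
$s_0,s_1,\dots$ is $\pay_i(\pi)=\liminf_{t\to\infty}\frac1t\sum_{k<t}w_i(s_k)$.
On a lasso, this is the mean of $w_i$ over the loop.

\head{Nash equilibrium.}
A profile is a \emph{(Nash) equilibrium} if no player can increase her payoff by
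changing her own strategy alone. An equilibrium satisfies a formula if the
sequence of labels of its outcome does.

\section{From Equilibrium Design to Rational Verification}\label{sec:design}

\head{Reward Schemes.}
A \emph{reward scheme} $\kappa$ assigns a natural number $\kappa_i(s)$ to each
player $i$ and state $s$. The game $(\G,\kappa)$ is $\G$ with the weights
$w_i+\kappa_i$. Given a \emph{budget} $\beta\in\mathbb{N}$, written in binary,
$\kappa$ is \emph{admissible} if
\[
\cost(\kappa)=\sum_{i\in\Ag}\sum_{s\in\St}\kappa_i(s)\le\beta .
\]
An admissible scheme consists of $|\Ag|\,|\St|$ numbers, each at most $\beta$. It
can therefore be guessed, and $(\G,\kappa)$ built, in polynomial time. What
remains after this guess is a problem of rational verification~\cite{GNPW23}.

\begin{definition}[\enash]
The input is a game $\G$ and a formula $\varphi$.
\begin{center}
Does some equilibrium of $\G$ satisfy $\varphi$?
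\end{center}
\end{definition}

\section{Equilibrium Design: Weak Implementation}\label{sec:weak}

\begin{definition}[\weak]
The input is a game $\G$, a formula $\varphi$ and a budget $\beta$.
\begin{center}
Is there an admissible $\kappa$ such that some equilibrium of $(\G,\kappa)$
satisfies $\varphi$?
\end{center}
\end{definition}

We first describe the equilibrium outcomes. The states that player $i$ can reach
in one step from $s$, when the others play $\vec a_{-i}$, form the set
\[
\Dev_i(s,\vec a_{-i})=\{\tr(s,(\vec a_{-i},b)) : b\in\Ac_i(s)\}.
\]
A \emph{threat} against $i$ is a pair $(U,f)$, where $U$ is a nonempty set of
states and $f$ gives, for each $s\in U$, available actions $f(s)$ for the other
players such that $\Dev_i(s,f(s))\subseteq U$. The \emph{graph} of the threat has
vertex set $U$ and an edge from $s$ to each state of $\Dev_i(s,f(s))$. The
\emph{value} of the threat is the largest mean of $w_i$ on a simple cycle of this
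graph. It is a fraction with denominator at most $|\St|$, and is computable in
polynomial time.

Let $T=(U_i,f_i)_{i\in\Ag}$ consist of one threat against each player, with values
$p_i/q_i$, where $1\le q_i\le|\St|$. The graph $\G[T]$ keeps those moves
$(s,\vec a)$ of $\G$ for which $\Dev_i(s,\vec a_{-i})\subseteq U_i$ for all $i$.
Each of them carries the integer vector
\[
u(s,\vec a)=\bigl(q_i\,w_i(s)-p_i\bigr)_{i\in\Ag}.
\]
A closed walk is \emph{nonnegative} if the sum of its vectors is nonnegative in
every coordinate. For the loop of a lasso $\pi$, this means that
$\pay_i(\pi)\ge p_i/q_i$ for all $i$.

\begin{theorem}\label{thm:char}
A lasso $\pi$ is the outcome of an equilibrium of $\G$ if and only if, for some
tuple $T$ of threats, $\pi$ lies in $\G[T]$ and has a nonnegative loop.
\end{theorem}

\begin{proof}
Suppose that $T$ is given. Let the players follow $\pi$. If the first departure
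from $\pi$ is made by a single player $i$, then the next state is in $U_i$, and
from then on the others play according to $f_i$. In all remaining situations,
players use some fixed available action at each state. These strategies are
finite-state, since they store only a position in the lasso, the current state and
the name of the deviator. If $i$ alone departs from $\pi$, the loop of the new
outcome is a closed walk in the graph of $(U_i,f_i)$. It splits into simple
cycles, so its mean is at most $p_i/q_i\le\pay_i(\pi)$. Hence the profile is an
equilibrium.

Conversely, let $\vec\sigma$ be an equilibrium with outcome $\pi$, and fix a
player $i$. A \emph{configuration} is a state of the arena together with the
internal states of the machines $\sigma_j$, $j\ne i$. It determines the actions of
the other players, and each action of $i$ then determines the next configuration.
Let $H$ be the finite graph of configurations reachable in this way from the
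initial one. Give each step from a configuration with state $s$ the \emph{gain}
$g(s)=w_i(s)-\pay_i(\pi)$. No cycle of $H$ has positive total gain. Otherwise $i$
could walk to that cycle and repeat it forever, which is a profitable finite-state
deviation. So the largest total gain $h(c)$ of a finite, possibly empty, walk from
a configuration $c$ is well defined.

Let $U_i$ be the set of states that occur in $H$. For $s\in U_i$, choose among the
configurations of $H$ with state $s$ one, $c_s$, that \emph{minimises} $h$. Let
$f_i(s)$ be what the others play at $c_s$. If $t\in\Dev_i(s,f_i(s))$, then $c_s$
has a successor $c$ with state $t$. Thus $t\in U_i$, and
\[
h(c_s)\;\ge\;g(s)+h(c)\;\ge\;g(s)+h(c_t).
\]
So $(U_i,f_i)$ is a threat. Summing the inequality around any cycle of its graph
shows that its value is at most $\pay_i(\pi)$. Finally, each move $(s,\vec a)$ of
$\pi$ is played at a configuration of $H$, so
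$\Dev_i(s,\vec a_{-i})\subseteq U_i$. Doing this for every $i$ gives $T$.
\end{proof}

Next we bound the length of the loop. It matters that the exponent below is the
dimension $d$, and not the size of the graph.

\begin{lemma}\label{lem:short}
Let each edge $e$ of a graph carry a vector $u(e)\in\mathbb{Z}^d$ with entries of
absolute value at most $W$, where $W\ge1$. Suppose that a nonnegative closed walk
has edge set $E$, and let $m=|E|$. Then some nonnegative closed walk with edge set
$E$ has length at most $m^2(mW)^d$.
\end{lemma}

\begin{proof}
Consider the following system in the variables $\xi_e$, $e\in E$:
\begin{equation}\label{eq:flow}
\xi_e\ge1\ \ (\text{all }e),\qquad
\sum_{e\text{ into }v}\xi_e=\sum_{e\text{ out of }v}\xi_e\ \ (\text{all }v),\qquad
\sum_{e}\xi_e\,u(e)\ge0 .
\end{equation}
The edge counts of the given walk solve it. Conversely, since $E$ is connected,
Euler's theorem turns each integer solution into a nonnegative closed walk that
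uses each $e$ exactly $\xi_e$ times. So we need a small integer solution.

The first two groups of rows form a totally unimodular matrix, and the third group
has $d$ rows. Expanding a minor of the whole matrix along its rows from the third
group gives at most $m^d$ terms, each of absolute value at most $W^d$. Hence every
minor has absolute value at most $\Delta=(mW)^d$.

The real solutions form a nonempty polyhedron containing no line, so it has a
vertex $\xi$. This vertex satisfies $M\xi=b$ for some nonsingular $m\times m$
submatrix $M$ and some $b\in\{0,1\}^m$. By Cramer's rule, $|\det M|\,\xi$ is an
integer vector with entries at most $m\Delta$. It still solves~\eqref{eq:flow},
because $|\det M|\ge1$, and its entries sum to at most $m^2\Delta$.
\end{proof}

By Theorem~\ref{thm:char}, Algorithm~\ref{alg:enash} decides \enash. Its first two
lines take nondeterministic polynomial time, so only line~3 needs
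attention.\footnote{Moves of $\G[T]$ with the same endpoints are interchangeable.
Instead of building $\G[T]$, one may guess and check at most one move for each
pair of states. The upper bounds of Theorem~\ref{thm:main} therefore also hold
when $\tr$ is given by a circuit.}

\begin{algorithm}[ht]
\caption{Algorithm for \enash}\label{alg:enash}
\begin{algorithmic}[1]
\Statex \textbf{input:} $(\G,\varphi)$
\State guess a tuple $T$ of threats, one against each player
\State compute their values and build $\G[T]$
\State accept if $\G[T]$ has a lasso that satisfies $\varphi$ and has a nonnegative loop
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:ltl}
\enash\ is in \PSPACE\ for \LTL\ formulae.
\end{proposition}

\begin{proof}
Form the product of $\G[T]$ with $\mathcal{B}_\varphi$, in which each edge
inherits the vector of its move. We claim that line~3 accepts exactly when the
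product has a nonnegative closed walk through a reachable accepting vertex. Such a
walk, preceded by a walk reaching it, projects to a lasso as required. Conversely,
take an accepting run on such a lasso. It is in the same accepting state at two
different times that correspond to the same position of the loop. Between these
times it traces a closed walk whose vector sum is a positive multiple of that of
the loop. This proves the claim.

The number of edges of the product and the entries of its vectors are at most
exponential in the input length, and $d=|\Ag|$. By Lemma~\ref{lem:short}, the
closed walk can be taken to have at most exponential length, and so can the walk
reaching it. Guess both edge by edge, storing only the current vertex, the
accepting vertex, a step counter and $d$ running sums. Each of these has
polynomially many bits.
\end{proof}

\begin{theorem}\label{thm:weak-ltl}
For \LTL\ specifications, \weak\ is \PSPACE-complete.
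\end{theorem}

\begin{proof}
For membership, guess $\kappa$ and apply Proposition~\ref{prop:ltl}. For hardness,
view a labelled graph without dead ends as a one-player game with zero weights,
and let $\beta=0$. The equilibrium outcomes are exactly the lassos, so the
instance is positive if and only if some path satisfies $\varphi$.
\end{proof}

\head{Case with \GR\ specifications.}
Here the order of the moves in the loop is irrelevant, and it is enough to count them.

\begin{proposition}\label{prop:gr}
\enash\ is in \NP\ for \GR\ formulae and for their negations.
\end{proposition}

\begin{proof}
In line~3, guess a nonempty set $E$ of moves of $\G[T]$ and positive integers
$(\xi_e)_{e\in E}$. Check that $E$ is strongly connected and reachable from $s_0$
in $\G[T]$, that $\xi$ solves~\eqref{eq:flow}, and that a loop through exactly the
states of $E$ makes the formula true. If the checks succeed, Euler's theorem
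supplies the loop. If a suitable lasso exists, Lemma~\ref{lem:short} supplies a
successful guess with polynomially many bits.
\end{proof}

We now build the game used for both \GR\ lower bounds. Let
$\chi=C_1\wedge\dots\wedge C_r$ be a CNF formula with $r\ge1$ nonempty clauses,
over variables $\mathbf{x}=(x_1,\dots,x_n)$ and $\mathbf{y}$, where $n\ge0$. The
turn-based game $\G_\chi$ is defined as follows.
\begin{itemize}
\item The players are $0$ and the literals over $\mathbf{x}$ and $\mathbf{y}$.
\item Player $0$ owns the initial state $s_0$. A literal $\ell$ owns a state
$(k,\ell)$ for each clause $C_k$ containing it, and also a state $(0,\ell)$ if it
is a literal over $\mathbf{x}$. There is one more state, $\sink$, identified by an
atomic proposition of the same name.
\item The owner of a state chooses its successor. Every state has an edge to
$\sink$, which has no edge other than its self-loop. The remaining edges are those
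of the \emph{clause cycles} and the \emph{variable cycles}, respectively
\begin{align*}
&s_0\to(1,\ell_1)\to\dots\to(r,\ell_r)\to s_0 &&(\ell_1\in C_1,\dots,\ell_r\in C_r),\\
&s_0\to(0,x_j)\to(0,\neg x_j)\to s_0 &&(1\le j\le n).
\end{align*}
\item A literal $\ell$ has weight $-1$ at the states $(k,\neg\ell)$ with $k\ge1$.
Player $0$ has weight $-n$ at $\sink$. All other weights are $0$.
\end{itemize}
The game has polynomial size. Given a scheme $\kappa$, call a clause or variable
cycle \emph{stable} if, for every literal $\ell$ owning a state on it,
$\kappa_\ell(\sink)=0$ and $w_\ell$ vanishes on the cycle. The condition on
$w_\ell$ always holds for a variable cycle. For a clause cycle it says that no two
of $\ell_1,\dots,\ell_r$ are complementary.

\begin{lemma}\label{lem:game}
Let $\cost(\kappa)\le n$. The following hold in $(\G_\chi,\kappa)$.
\begin{enumerate}
\item[(a)] There is an equilibrium.
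\item[(b)] If there is a stable cycle, then some equilibrium outcome avoids $\sink$.
\item[(c)] If $\kappa$ pays only at $\sink$, the converse of {\normalfont(b)} holds too.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a player \emph{quits} if she moves to $\sink$ from every state she owns.
Every cycle avoiding $\sink$ has states of two different owners. So if all players
but one quit, the play ends in $\sink$ whatever the remaining player does. In
particular, the profile in which everybody quits is an equilibrium, which
proves~(a).

For (b), let the players repeat the stable cycle, and let all quit as soon as
anybody departs from it. Only the owner of a state on the cycle can depart. By
staying she receives at least $0$. By departing she receives her weight at
$\sink$, which is $\kappa_\ell(\sink)=0$ for a literal $\ell$, and
$\kappa_0(\sink)-n\le0$ for player $0$.

For (c), the loop of an equilibrium outcome avoiding $\sink$ is made up of clause
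and variable cycles. Take one of them, and a literal $\ell$ owning a state on it.
Since $\ell$ could move to $\sink$, her payoff is at least
$\kappa_\ell(\sink)\ge0$. But none of her weights on the loop is positive. Hence
$\kappa_\ell(\sink)=0$ and $w_\ell$ vanishes on the loop.
\end{proof}

\begin{theorem}\label{thm:weak-gr}
For \GR\ specifications, \weak\ is \NP-complete.
\end{theorem}

\begin{proof}
For membership, guess $\kappa$ and apply Proposition~\ref{prop:gr}. For hardness,
take $\G_\chi$ with $n=0$, budget $0$ and specification $\GF\neg\sink$. By
Lemma~\ref{lem:game}, the instance is positive exactly when there is a stable
cycle. A stable cycle is a choice of one literal from each clause with no
complementary pair, and such a choice exists exactly when $\chi$ is satisfiable.
\end{proof}

\section{Equilibrium Design: Strong Implementation}\label{sec:strong}

\begin{definition}[\strong]
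The input is a game $\G$, a formula $\varphi$ and a budget $\beta$.
\begin{center}
Is there an admissible $\kappa$ such that $(\G,\kappa)$ has an equilibrium\\
and all its equilibria satisfy $\varphi$?
\end{center}
\end{definition}

Call such a scheme \emph{successful}. An admissible $\kappa$ is successful exactly
when \enash\ answers yes on $((\G,\kappa),\varphi)$ and no on
$((\G,\kappa),\neg\varphi)$. So \strong\ is solved by guessing $\kappa$ and making
two calls to \enash.

\begin{corollary}\label{cor:strong-ltl}
For \LTL\ specifications, \strong\ is \PSPACE-complete.
\end{corollary}

\begin{proof}
Both calls take polynomial space by Proposition~\ref{prop:ltl}. For hardness, use
the one-player game of Theorem~\ref{thm:weak-ltl} with budget $0$ and
specification $\neg\varphi$. This instance is positive if and only if no path
satisfies $\varphi$.
\end{proof}

\head{Case with \GR\ specifications.}
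We now use the variable cycles of $\G_\chi$.

\begin{theorem}\label{thm:strong-gr}
For \GR\ specifications, \strong\ is \SigTwo-complete.
\end{theorem}

\begin{proof}
Both calls are \NP\ queries by Proposition~\ref{prop:gr}, which gives membership.

For hardness, take $\G_\chi$ with budget $n$ and specification $\GF\sink$. For an
assignment $\alpha$ to $\mathbf{x}$, let $\kappa^\alpha$ pay $1$ at $\sink$ to
each of the $n$ literals that $\alpha$ makes false, and pay nothing else.

Every successful scheme has this form. Indeed, by Lemma~\ref{lem:game}(b) it
leaves no variable cycle stable, so for each $j$ it pays at least $1$ at $\sink$
to $x_j$ or to $\neg x_j$. These $n$ payments exhaust the budget.

Under $\kappa^\alpha$ no variable cycle is stable. A stable clause cycle is a
choice of one literal from each clause, with no complementary pair and no literal
that $\alpha$ makes false. Such a choice exists exactly when
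$\chi(\alpha,\mathbf{y})$ is satisfiable. By Lemma~\ref{lem:game},
$\kappa^\alpha$ is therefore successful exactly when $\chi(\alpha,\mathbf{y})$ is
unsatisfiable. So the instance is positive if and only if some $\alpha$ makes
$\chi(\alpha,\mathbf{y})$ unsatisfiable.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\head{The number of players.}
The game $\G_\chi$ has many players, and it is small because the available actions
depend on the state. The following observation, which is not part of the proof
above, shows that these features are needed.

\begin{proposition}\label{prop:few}
For \GR\ specifications, \strong\ can be solved in nondeterministic time
$|\St|^{|\Ag|}$ times a polynomial in the input length.
\end{proposition}

\begin{proof}
Guess $\kappa$, and use Proposition~\ref{prop:gr} to certify an equilibrium. It
remains to exclude equilibria that violate $\varphi$. For each $i$, consider the
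zero-sum mean-payoff game in which the other players announce their actions at
each step and $i$ replies. Each state has a value $v_i(s)$, and each side has a
memoryless strategy that is optimal from all states~\cite{EM79}. Guess both
strategies and confirm the values by computing cycle means. For each of the at
most $|\St|$ values $z$, the set $\{s:v_i(s)\le z\}$, with the optimal strategy of
the other players, is a threat of value at most $z$. For any threat $(U,f)$, the
choice $z=\max_{s\in U}v_i(s)$ gives one of these whose set contains $U$ and whose
value is no larger. So at most $|\St|^{|\Ag|}$ tuples $T$ suffice in
Theorem~\ref{thm:char}.

For each such $T$ and each $\theta_k$, take the reachable part of $\G[T]$ and
remove the states satisfying $\theta_k$. Then prune as in~\cite{KS88}. Repeatedly
delete a move $e$ if it lies within no strongly connected component, or if
\eqref{eq:flow} is infeasible on its component once the first group of constraints
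is replaced by $\xi\ge0$ and $\xi_e\ge1$. This takes polynomial time by linear
programming, and never deletes a move of a nonnegative closed walk. At the end,
adding and scaling the solutions shows that the moves of each nontrivial component
form the edge set of a nonnegative closed walk. Hence an equilibrium violates
$\varphi$ exactly when, for some $T$ and $k$, a nontrivial component remains that
contains a state satisfying $\psi_l$ for each $l$.
\end{proof}

Thus the problem is in \NP\ for any fixed number of players. Likewise, if $\tr$
had to be tabulated on all of $\St\times\Ac^{\Ag}$, with $|\Ac|\ge2$, then $|\Ag|$
would be logarithmic in the input length and nondeterministic quasipolynomial time
would suffice.

\section{Conclusions \& Related and Future Work}\label{sec:conc}

\head{This proof vs.\ the original one -- connections with equilibrium design.}
The problems and Theorem~\ref{thm:main} are due to Gutierrez, Najib, Perelli and
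Wooldridge~\cite{GNPW19,GNPW24}, who take the distinction between weak and strong
implementation from~\cite{WEKL13}. We keep their plan of guessing a scheme and
punishments and then searching for a path. Their proof, the only earlier one we
know, relies on values and memoryless optimal strategies of zero-sum mean-payoff
games, on model checking for the logic $\mathsf{LTL}^{\mathsf{Lim}}$
of~\cite{BCHK14}, on three families of linear programs, on an \NP-hardness theorem
of~\cite{UW11}, and on a separate \SigTwo\ reduction. Here Theorem~\ref{thm:char}
replaces the first ingredient, Lemma~\ref{lem:short} the next two, and
Lemma~\ref{lem:game} the last two.

The new route also avoids three difficulties in that argument. First,
$\mathsf{LTL}^{\mathsf{Lim}}$ speaks about all paths, whereas outcomes are lassos,
and in several dimensions lassos can meet fewer mean-payoff
thresholds~\cite{VCDHRR15}. Second, the linear programs in~\cite{GNPW24} do not
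force the chosen edges to be connected, so a solution need not describe one loop.
Third, the \SigTwo\ reduction in~\cite{GNPW24} lets a truth assignment rewrite
several weights per variable, which a reward scheme of the stated cost cannot do.
It also has only two players, so by Proposition~\ref{prop:few} it cannot be
repaired without adding players unless $\NP=\SigTwo$.

\head{Threats vs.\ punishment values -- connections with rational verification.}
Sustaining a path by threats is classical~\cite{TR97}. Theorem~\ref{thm:char} is a
variant of the characterisation by secure values of Ummels and
Wojtczak~\cite{UW11}, which is used in~\cite{GNPW24} and in the study of \enash\
in~\cite{GNPW23}; see also~\cite{SGW21}. Choosing the configuration that minimises
$h$ is the familiar way to obtain memoryless strategies in energy games, where $h$
plays the role of a progress measure~\cite{BCDGR11}. Games in which the owners of
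literals may leave a tour of the clauses for a sink are a known source of
\NP-hardness~\cite{UW11,BRB21}. What we add to them are the variable cycles and
the penalty for player $0$, which control all admissible schemes at once.

\head{Short loops vs.\ quantitative logics -- connections with counter systems.}
Kosaraju and Sullivan~\cite{KS88} detect closed walks of total weight zero by
linear programming over edge counts. Shortening a loop by means of small solutions
to a linear system goes back to Rackoff~\cite{Rac78}. Velner~\cite{Vel12} obtains
a \PSPACE\ bound for mean-payoff constraints on an exponential product graph in a
similar way. Lemma~\ref{lem:short} is a version of this idea that preserves the
edge set, which is why it serves both logics.

\head{Future work.}
The bound on the size of a reward scheme is lost when rewards may depend on the
history, as with the reward machines of~\cite{NP24}. It would be interesting to
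know whether a comparably short argument covers that model. Another question is
whether $\G_\chi$ can be adapted to the optimisation and uniqueness problems
of~\cite{GNPW24}.

\end{document}
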